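# ForwardStop Does Not Control the False Discovery Rate for Truncated Gaussian Tests in Forward Stepwise Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truncated Gaussian tests attach an exact p-value to each step of forward stepwise regression, and these p-values are commonly passed to the ForwardStop rule to choose a model size. The false discovery rate guarantee for ForwardStop assumes independent p-values, which these are not. We show that the guarantee does not survive the dependence. For every nominal level, there are designs of full column rank on which the false discovery rate is arbitrarily close to one, although the response is pure Gaussian noise of known variance. For long paths we also determine the worst case up to constants: over $K$ steps at level $\alpha$, the error rate under the global null is of order $\min\{1,\alpha\log K\}$. This is the same order as under arbitrary dependence. The failure extends to SeqStep and HingeExp.

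**Keywords:** accumulation tests; false discovery rate; forward stepwise regression; polyhedral selection; post-selection inference.

## 1 Introduction

Sequential model selection is the problem of deciding where to stop along a path of growing models. We consider a response
$$y\sim N(\theta,I_n)$$
and a fixed design $X\in\mathbb R^{n\times p}$. The noise variance is known and has been scaled to one. The procedure we study has three steps.

1. Run forward stepwise regression (FS) for $K$ steps. Step $k$ enlarges the fitted subspace by a unit vector $v_k$, signed so that $v_k^Ty\ge0$.

2. For each $k$, compute the one-sided truncated Gaussian (TG) p-value $T_k$ for $H_k:v_k^T\theta=0$. It is conditional on the variables and signs chosen through step $k$ (Tibshirani et al., 2016).

3. Apply ForwardStop (G'Sell et al., 2016), which rejects $H_1,\dots,H_{\hat k}$, where
$$\hat k=\max\Big\{k\le K:\ -\frac1k\sum_{i=1}^k\log(1-T_i)\le\alpha\Big\},\qquad \max\emptyset=0 .$$

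This combination is implemented in the R package `selectiveInference`. Each null p-value in Step 2 is exactly uniform. Step 3 controls the false discovery rate (FDR) at level $\alpha$ when its inputs are independent and the null ones are uniform. TG p-values are generally dependent, however, and to our knowledge it has remained open whether the combined procedure controls the FDR, even up to a constant factor.

We answer this question negatively. When $\theta=0$ every rejection is false, so the FDR equals $\mathbb P(\hat k\ge1)$. Define
$$W(K,\alpha)=\sup_{n,\,p,\,X}\ \mathbb P_{\theta=0}(\hat k\ge1),$$
where the supremum is over designs of rank at least $K$.

**Theorem 1.** *Let $0<\alpha<1$.*

*(a) $W(K,\alpha)\to1$ as $K\to\infty$.*

*(b) There are absolute constants $c,K_0>0$ such that, for $K\ge K_0\alpha^{-4}$,*
$$c\min\{1,\alpha\log K\}\ \le\ W(K,\alpha)\ \le\ \min\{1,\ 8\alpha(1+\log_2K)\}.$$
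*The upper bound holds for every $K$.*

*Both parts remain true if $X$ is required to have linearly independent columns of unit norm.*

### 1.1 Motivating example: a thin selection event

The following informal picture explains the mechanism. A TG p-value measures the position of $y$ on a chord of the selection polyhedron. Suppose that near $y$ the polyhedron is a very thin slab
$$\{y':\ t\le a^Ty'\le t+\delta\}.$$
The Gaussian density is almost constant across the slab. Every contrast $v$ with $a^Tv>0$ therefore has p-value close to $(t+\delta-a^Ty)/\delta$, a number that does not depend on $v$. Many orthogonal contrasts can thus share essentially one p-value.

We construct a design in which the first step of FS creates about $\log_2K$ thin slabs, and in which we control how fast each later contrast crosses each slab. Every slab then gives ForwardStop a separate chance of seeing a long run of small p-values.

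### 1.2 Related work

Exact inference given a polyhedral selection event was developed by Lee et al. (2016) and Tibshirani et al. (2016); see Neufeld, Perry and Witten (2026) for a review. ForwardStop is due to G'Sell et al. (2016). Li and Barber (2017) place it in the class of accumulation tests, together with SeqStep (Barber and Candès, 2015) and HingeExp.

The closest work is that of Fithian et al. (2015). They observe that saturated-model p-values such as $T_k$ are generally dependent, and they construct different, selected-model tests that have the independence needed by sequential stopping rules. Their guarantees are unaffected by our result. Kivaranovic and Leeb (2021) study another consequence of polyhedral truncation, namely confidence intervals of infinite expected length.

The logarithm in Theorem 1 parallels the correction of Benjamini and Yekutieli (2001) for arbitrary dependence, and our upper bound is a standard counting argument. Our contribution is the lower bound, which shows that FS itself can produce dependence this severe.

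## 2 Preliminaries

### 2.1 Review: forward stepwise regression

It is convenient to work with the signed dictionary $\mathcal D=\{\pm X_1,\dots,\pm X_p\}$. Suppose $x_1,\dots,x_{k-1}\in\mathcal D$ have been selected. Let $P_{k-1}$ be the orthogonal projection onto their span, and write $P_{k-1}^\perp=I-P_{k-1}$. Step $k$ selects the element $x_k$ that maximizes the score
$$\frac{x^TP_{k-1}^\perp y}{\|P_{k-1}^\perp x\|}$$
among $x\in\mathcal D$ with $P_{k-1}^\perp x\ne0$. Ties are broken by a fixed ordering. The contrast at this step is
$$v_k=\frac{P_{k-1}^\perp x_k}{\|P_{k-1}^\perp x_k\|}.$$
Rescaling the columns of $X$ changes none of these choices.

### 2.2 Review: truncated Gaussian tests

Let $C_k(y)$ be the set of responses giving the same first $k$ selections as $y$. Once the selections are fixed, each score is linear in the response. Hence $C_k(y)$ is an intersection of half-spaces, and in particular is convex.

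The set $\{t:y+tv_k\in C_k(y)\}$ is therefore an interval. Write its endpoints as $-\ell_k\le0\le r_k$, allowing infinite values. With $\varphi$ the standard normal density, the TG p-value is
$$T_k=\frac{\int_0^{r_k}\varphi(v_k^Ty+t)\,dt}{\int_{-\ell_k}^{r_k}\varphi(v_k^Ty+t)\,dt}.\tag{1}$$

We use one published fact (Lee et al., 2016; Tibshirani et al., 2016): *if $\theta=0$, then each $T_k$ is uniform on $[0,1]$.* It follows by conditioning on the selections and on the component of $y$ orthogonal to $v_k$. From now on, $\theta=0$.

## 3 Dependence along the stepwise path

We first build the design and identify its selection events. We then find the limiting joint law of the p-values and show that it produces long runs of small values.

### 3.1 A design with thin selection events

Fix $K\ge2$, $B\ge1$, and positive numbers $c_{kb}$ for $2\le k\le K$ and $1\le b\le B$.

**The dictionary.** Decompose the sample space orthogonally as
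$$\mathbb R^n=E_1\oplus\dots\oplus E_K\oplus F,$$
where $F$ has orthonormal basis $g,f_1,f_1',\dots,f_B,f_B'$. Let $\mathcal U_k$ be a finite subset of the unit sphere of $E_k$ with $\mathcal U_k=-\mathcal U_k$. For $\kappa>0$ and an integer $N\ge2$, set
$$a_k=g+\kappa\sum_{b=1}^Bc_{kb}f_b,\qquad 
\mathcal W_N=\Big\{\sum_{b=1}^B(\cos\phi_b\,f_b+\sin\phi_b\,f_b'):\ \phi_b\in\tfrac\pi N\mathbb Z\Big\}.$$
With $\eta=N^{-1/2}$, the dictionary is the union of
$$\mathcal D_1=\{u+\eta w:\ u\in\mathcal U_1,\ w\in\mathcal W_N\},\qquad
\mathcal D_k=\{u\pm\eta a_k:\ u\in\mathcal U_k\}\quad(2\le k\le K).$$
This set is symmetric. The design contains one normalized column from each antipodal pair.

**Typical responses.** Let $M_k(y)=\max_{u\in\mathcal U_k}u^Ty$, attained at $u_k(y)$, and put
$$\rho(y)=\Big\|y-\sum_{k=1}^KM_k(y)u_k(y)\Big\|.$$
Let $\Omega$ be the set of responses satisfying the following conditions.

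- Every maximizer $u_k(y)$ is unique.
- $M_1(y)>\dots>M_K(y)>\rho(y)$.
- The numbers $a_2^Ty,\dots,a_K^Ty$ are nonzero and have a common sign $\sigma(y)$.
- $(f_b')^Ty\ne0$ for every $b$.

The set $\Omega$ is open and does not depend on $N$. The functions $u_k$ and $\sigma$ are locally constant on it.

For any $\varepsilon>0$ we can arrange that
$$\mathbb P(\Omega)\ge1-\varepsilon.\tag{2}$$
To see this, write $\Pi$ for orthogonal projection. First choose $\dim E_K,\dots,\dim E_1$ in turn, so large that with probability at least $1-\varepsilon/3$ each term of
$$\|\Pi_{E_1}y\|,\ \dots,\ \|\Pi_{E_K}y\|,\ \|\Pi_Fy\|$$
exceeds the next by more than $2$. Next choose the sets $\mathcal U_k$ so dense that
$$\sum_k\|\Pi_{E_k}y-M_ku_k\|\le1$$
with probability at least $1-\varepsilon/3$. These two events imply the second condition. For small $\kappa$, the third holds with probability at least $1-\varepsilon/3$. The other two hold almost surely.

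**Proposition 2.** *For each $y\in\Omega$ there are an open ball $\mathcal B$ centered at $y$ and an integer $N_0$ with the following property. For $N\ge N_0$ and $y'\in\mathcal B$, FS applied to $y'$ selects*
$$x_1=u_1(y)+\eta\,w(y'),\qquad x_k=u_k(y)+\eta\,\sigma(y)a_k\quad(2\le k\le K),$$
*where $w(y')$ maximizes $w^Ty'$ over $\mathcal W_N$. If that maximizer is unique, then none of these $K$ selections involves a tie.*

*Proof.* Choose $\mathcal B$ with closure in $\Omega$, so small that the $u_k$ and $\sigma$ are constant on it. All $O(\eta)$ terms below are uniform in $N$ and $y'\in\mathcal B$.

The elements of $\mathcal D_1$ have a common norm. The best of them at step 1 is therefore $u_1+\eta w(y')$, with score $M_1(y')+O(\eta)$. The scores in $\mathcal D_j$, $j\ge2$, are at most $M_j(y')+O(\eta)$. This gives the claim for $x_1$.

Now suppose $x_1,\dots,x_{k-1}$ are as claimed. They lie in
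$$G=E_1\oplus\dots\oplus E_{k-1}\oplus F$$
and are within $O(\eta)$ of the orthonormal vectors $u_1,\dots,u_{k-1}$. Consequently,
$$\|P_{k-1}a_j\|=O(\eta).\tag{3}$$

For $j\ge k$, the residual of $u\pm\eta a_j\in\mathcal D_j$ is $u\pm\eta P_{k-1}^\perp a_j$, and its two terms are orthogonal. Its score is
$$\frac{u^Ty'\pm\eta\,a_j^TP_{k-1}^\perp y'}{\sqrt{1+\eta^2\|P_{k-1}^\perp a_j\|^2}}.$$
By (3), $a_j^TP_{k-1}^\perp y'$ has sign $\sigma$ for small $\eta$. The unique best element of $\mathcal D_j$ is thus $u_j+\eta\sigma a_j$, with score $M_j(y')+O(\eta)$.

For $j<k$, the residual of any element of $\mathcal D_j$ lies in $G$ and is orthogonal to $x_1,\dots,x_{k-1}$. Its score is at most
$$\Big\|\Pi_Gy'-\sum_{l<k}M_l(y')x_l\Big\|\le\rho(y')+O(\eta).$$
Since $M_k$ exceeds $M_{k+1},\dots,M_K$ and $\rho$ on the closure of $\mathcal B$, the claim follows. $\square$

### 3.2 The limiting p-values

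Let $(R_b,\Theta_b)$ be the polar coordinates of $(f_b^Ty,(f_b')^Ty)$. The vector $w(y)$ is obtained by rounding each $\Theta_b$ to the nearest multiple of $\pi/N$. Proposition 2 says that near a typical $y$, every $C_k(y)$ is the intersection of the same $B$ thin wedges. The variables
$$\xi_b=|\sin\Theta_b|/R_b$$
measure how fast the angles change when $y$ moves along $f_b$. They are independent and identically distributed.

Let $U_1,\dots,U_B$ be independent uniform variables on $[0,1]$, independent of $\xi$. Define
$$r_k^*=\min_b\frac{U_b}{c_{kb}\xi_b},\qquad 
\ell_k^*=\min_b\frac{1-U_b}{c_{kb}\xi_b},\qquad 
T_k^*=\frac{r_k^*}{r_k^*+\ell_k^*}.\tag{4}$$

**Proposition 3.** *For any positive array $(c_{kb})$, there is a sequence of designs with linearly independent unit-norm columns along which $(T_2,\dots,T_K)$ converges in distribution to $(T_2^*,\dots,T_K^*)$.*

The proof is in Appendix A.1.

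### 3.3 Runs of small p-values

We now tie wedge $b$ most strongly to the steps near $2^b$. Take
$$B=\lfloor\log_2K\rfloor,\qquad c_{kb}=2^{-|\lceil\log_2k\rceil-b|/4}.\tag{5}$$
Let $\mathcal O$ be the relatively open set of vectors $(t_2,\dots,t_K)\in[0,1]^{K-1}$ such that
$$\sum_{i=2}^{2^b}\frac{t_i}{1-t_i}<\alpha2^{b-1}\quad\text{for some integer } b\in(B/2,B].$$

**Proposition 4.** *With the choice (5), the probability $q(K,\alpha)=\mathbb P(T^*\in\mathcal O)$ satisfies*
$$q(K,\alpha)\ge\tfrac1{16}\big(1-e^{-\alpha B/3072}\big).$$
*For fixed $\alpha$, it tends to one as $K\to\infty$.*

The proof is in Appendix A.2.

*Proof of Theorem 1.* Every integer $b>B/2$ satisfies $2^b\ge\sqrt K$. Since $T_1$ is uniform,
$$\mathbb P\Big(\frac{T_1}{1-T_1}>\frac{\alpha\sqrt K}2\Big)\le\frac2{\alpha\sqrt K}.$$
Proposition 3 and the portmanteau theorem, applied to $\mathcal O$, now give
$$\sup_X\ \mathbb P\Big(\exists\,k\in[\sqrt K,K]:\ \sum_{i=1}^k\frac{T_i}{1-T_i}\le\alpha k\Big)\ \ge\ q(K,\alpha)-\frac2{\alpha\sqrt K}.\tag{6}$$
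Here the supremum may be restricted to designs with linearly independent unit-norm columns. As $-\log(1-t)\le t/(1-t)$, the event in (6) implies $\hat k\ge\sqrt K$. Part (a) follows from Proposition 4.

The same proposition gives $q(K,\alpha)\ge c_1\min\{1,\alpha B\}\ge c_1\alpha$ for an absolute constant $c_1>0$. If $K\ge(4/c_1)^2\alpha^{-4}$, the subtracted term in (6) is at most $c_1\alpha/2$. This proves the lower bound in (b).

For the upper bound, suppose $2^j\le\hat k<2^{j+1}$. Since $t\le-\log(1-t)$, the first $\hat k$ p-values have mean at most $\alpha$. At least $2^{j-1}$ of them are therefore at most $2\alpha$. The expected number of such values among the first $\min\{K,2^{j+1}\}$ is at most $2^{j+2}\alpha$. By Markov's inequality,
$$\mathbb P(2^j\le\hat k<2^{j+1})\le8\alpha .$$
Summing over $0\le j\le\lfloor\log_2K\rfloor$ completes the proof. $\square$

## 4 Practicalities and extensions

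### 4.1 Practical considerations

- **Recalibrating the level.** Running ForwardStop at level $\alpha/C$, for a constant $C$, does not restore control over all designs and path lengths. Under the global null, dividing by a factor of order $\log K$ is both necessary and sufficient as $K\to\infty$.

- **Standardizing the design.** The columns in Theorem 1 already have unit norm. Embedding $\mathbb R^n$ isometrically in the orthogonal complement of the constant vector in $\mathbb R^{n+1}$ also makes them centered. Fitting an intercept then changes neither the selections nor the p-values.

- **Scope.** Our designs have very many, highly collinear columns. The theorem rules out a guarantee valid for every design. It does not say that the inflation is large for typical designs.

### 4.2 Extensions

- **Other accumulation tests.** Consider a rule that rejects up to the largest $k$ with
$$A_0+\sum_{i\le k}h(T_i)\le\alpha k,$$
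where $A_0\ge0$ is fixed and $h(t)\le A_1t/(1-t)$ for some $A_1\ge1$. Apply (6) at level $\alpha/(2A_1)$. Since $A_0\le\alpha\sqrt K/2$ for large $K$, the worst-case FDR of the rule tends to one. For every $C>1$ this covers SeqStep, with $h(t)=C\,\mathbf 1\{t>1-1/C\}$, and HingeExp, with $h(t)=C\max\{0,-\log(C(1-t))\}$. It also covers their conservative versions with an added constant.

- **The full path.** Continuing FS beyond $K$ steps leaves $T_1,\dots,T_K$ unchanged and cannot decrease $\hat k$. The lower bounds therefore also hold when ForwardStop is applied to the entire path.

## 5 Conclusions

Exact validity of each TG test does not justify combining the tests as though they were independent. A single selection can confine the response to a thin polyhedron whose walls then determine many later p-values. For forward stepwise regression, this can drive the FDR of ForwardStop to one.

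We have not settled the corresponding question for least angle regression, whose selection events are different. It also remains open which conditions on the design restore FDR control.

## References

Barber, R. F. and Candès, E. J. (2015). Controlling the false discovery rate via knockoffs. *Annals of Statistics* 43, 2055–2085.

Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Annals of Statistics* 29, 1165–1188.

Fithian, W., Taylor, J., Tibshirani, R. and Tibshirani, R. J. (2015). Selective sequential model selection. arXiv:1512.02565.

G'Sell, M. G., Wager, S., Chouldechova, A. and Tibshirani, R. (2016). Sequential selection procedures and false discovery rate control. *Journal of the Royal Statistical Society, Series B* 78, 423–444.

Kivaranovic, D. and Leeb, H. (2021). On the length of post-model-selection confidence intervals conditional on polyhedral constraints. *Journal of the American Statistical Association* 116, 845–857.

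Lee, J. D., Sun, D. L., Sun, Y. and Taylor, J. E. (2016). Exact post-selection inference, with application to the lasso. *Annals of Statistics* 44, 907–927.

Li, A. and Barber, R. F. (2017). Accumulation tests for FDR control in ordered hypothesis testing. *Journal of the American Statistical Association* 112, 837–849.

Neufeld, A., Perry, R. and Witten, D. (2026). Inference conditional on selection: a review. arXiv:2604.09779.

Tibshirani, R. J., Taylor, J., Lockhart, R. and Tibshirani, R. (2016). Exact post-selection inference for sequential regression procedures. *Journal of the American Statistical Association* 111, 600–620.

## Appendix A Additional proofs

### A.1 Proof of Proposition 3 (limiting p-values)

Fix $\varepsilon>0$ and choose the spaces $E_k$, the sets $\mathcal U_k$ and the number $\kappa$ so that (2) holds. We let $N\to\infty$ with these fixed.

**The chord endpoints.** Fix $y\in\Omega$ such that $w(y)$ is unique for every $N$. This excludes only a null set. Let $\mathcal B$ be the ball from Proposition 2, and let $k\ge2$. By (3) and the form of the residual of $x_k$,
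$$\Pi_Fv_k=\eta\sigma a_k+O(\eta^2).$$
The derivative of $\Theta_b$ in direction $f_b$ is $-\sin\Theta_b/R_b$. Put $s_b=-\sigma\,\mathrm{sign}(\sin\Theta_b)$. Then, uniformly over $y+tv_k\in\mathcal B$,
$$\frac d{dt}\Theta_b(y+tv_k)=s_b\,\eta\kappa\,c_{kb}\,\xi_b\,(1+o(1)).\tag{7}$$
In particular, the direction of rotation $s_b$ is the same for every $k$.

The angular distance from $\Theta_b(y)$ to the end of its rounding interval in direction $s_b$ is $\pi U_{b,N}/N$, where
$$U_{b,N}=\mathrm{frac}\big(\tfrac12-s_bN\Theta_b/\pi\big).$$
The distance to the other end is $\pi(1-U_{b,N})/N$.

By Proposition 2, a point $y'\in\mathcal B$ belongs to $C_k(y)$ exactly when $w(y')=w(y)$. By (7), the line $y+tv_k$ leaves this set in both directions within distance $O(1/(N\eta))=O(N^{-1/2})$, hence inside $\mathcal B$ for large $N$. Since $C_k(y)$ is convex, these exit points are the endpoints of the whole chord. Thus
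$$r_k=(1+o(1))\frac{\pi}{N\eta\kappa}\min_b\frac{U_{b,N}}{c_{kb}\xi_b},\qquad
\ell_k=(1+o(1))\frac{\pi}{N\eta\kappa}\min_b\frac{1-U_{b,N}}{c_{kb}\xi_b}.$$

Both lengths tend to zero, and $|v_k^Ty|\le\|y\|$. Formula (1) therefore gives $T_k=r_k/(r_k+\ell_k)+o(1)$. If $\tau_k(\xi,U)$ denotes the function defining $T_k^*$ in (4), we have shown that
$$T_k-\tau_k(\xi,U_N)\to0\quad\text{for almost every }y\in\Omega,\tag{8}$$
where $U_N=(U_{1,N},\dots,U_{B,N})$.

**The rounding errors.** We use the classical fact that fine rounding errors are asymptotically uniform and independent of the quantities being rounded. Extend $\sigma$ outside $\Omega$ as $\mathrm{sign}(a_2^Ty)$. The vector $\Theta$ is uniform on the torus. Hence, for bounded measurable $h$ and nonzero $m\in\mathbb Z^B$, the Riemann–Lebesgue lemma gives
$$\mathbb E\big[h(y)e^{2iNm^T\Theta}\big]\to0.$$
Apply this separately on each of the finitely many events that fix $(s_1,\dots,s_B)$. We obtain $\mathbb E[h(y)e^{2\pi im^TU_N}]\to0$. It follows that $(\xi,U_N)$ converges in distribution to $(\xi,U)$, with $U$ uniform on $[0,1]^B$ and independent of $\xi$.

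The functions $\tau_k$ are continuous almost everywhere under this limit law. By (2) and (8), the Prokhorov distance between the laws of $(T_2,\dots,T_K)$ and $(T_2^*,\dots,T_K^*)$ is at most $2\varepsilon$ for large $N$.

**Full column rank.** Fix such an $N$, also large enough that with probability at least $1-2\varepsilon$ the first $K$ selections are those of Proposition 2 and involve no ties.

On this event no unselected column has zero residual during those steps. Indeed, if an element of $\mathcal D_j$ lies in the span of $x_1,\dots,x_{k-1}$, comparing components in $E_1,\dots,E_K$ shows that $j<k$ and that the element is $\pm x_j$.

Append the rows $\delta I_p$ to the design, renormalize its columns, and append $p$ independent standard normal coordinates to $y$. The new design has full column rank. Let $\delta\to0$. On the event above, all normalized residuals of unselected columns converge, so the selections eventually agree with the original ones.

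Each selection polyhedron is defined by finitely many linear inequalities. These are strict at $y$, and their coefficients converge. Hence the chord endpoints converge in the extended real line, and so do the p-values in (1). For small $\delta$, the Prokhorov distance to the law in (4) is at most $5\varepsilon$. Letting $\varepsilon\to0$ proves the proposition. $\square$

### A.2 Proof of Proposition 4 (runs of small p-values)

Extend $(\xi_b,U_b)$ to an independent, identically distributed sequence indexed by $b\in\mathbb Z$. Put
$$A=384,\qquad Y_b=\frac{\xi_b}{1-\max\{U_b,1/2\}}.$$
Call an index $b$ *good* if
$$U_b\le\tfrac12,\qquad \xi_b\ge\tfrac12,\qquad Y_{b'}\le A\,2^{|b-b'|/4}\quad\text{for all }b'\in\mathbb Z.$$

**Good indices are frequent.** We have
$$\mathbb P(\xi_b\ge\tfrac12)\ge\mathbb P(|\sin\Theta_b|\ge\tfrac12)\,\mathbb P(R_b\le1)=\tfrac23(1-e^{-1/2})>\tfrac14 .$$
Also $\mathbb E\xi_b=\sqrt{2/\pi}<1$, and conditioning on $\xi_b$ gives
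$$\mathbb P(Y_b>x)\le 2\,\mathbb E\xi_b/x\le2/x.$$
Since $\sum_{j\in\mathbb Z}2^{-|j|/4}<12$,
$$\mathbb P(b\text{ is good})\ge\frac18-\frac{24}A=\frac1{16}.$$

**A good index can produce a run.** Let $b\in\{1,\dots,B\}$ be good. Let $2\le i\le2^b$ and $j=\lceil\log_2i\rceil$. By (4) and (5),
$$r_i^*\le\frac{U_b}{c_{ib}\xi_b}\le2U_b\,2^{(b-j)/4}.$$
The triangle inequality gives
$$\frac1{\ell_i^*}\le\max_{1\le b'\le B}2^{-|j-b'|/4}\,Y_{b'}\le A\,2^{(b-j)/4}.$$
Now $T_i^*/(1-T_i^*)=r_i^*/\ell_i^*$, and there are $2^{j-1}$ indices $i$ with a given value of $j$. Therefore
$$\sum_{i=2}^{2^b}\frac{T_i^*}{1-T_i^*}\le2AU_b\sum_{j=1}^b2^{j-1}2^{(b-j)/2}\le8AU_b\,2^{b-1}.$$
So $T^*\in\mathcal O$ whenever some good index $b\in(B/2,B]$ has $U_b<\alpha/(8A)$.

**The chances are conditionally independent.** Condition on all the pairs $(\xi_b,\max\{U_b,1/2\})$. This determines which indices are good. The variables $U_b$ at the good indices remain independent and uniform on $[0,1/2]$. If $L$ is the number of good indices in $(B/2,B]$, then
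$$q(K,\alpha)\ge1-\mathbb E\Big(1-\frac\alpha{1536}\Big)^L.\tag{9}$$

Let $m=\lceil B/2\rceil$, so that $0\le L\le m$ and $\mathbb EL\ge m/16$. For $0<z<1$, concavity gives $1-z^L\ge(L/m)(1-z^m)$. Hence (9) yields
$$q(K,\alpha)\ge\tfrac1{16}\big(1-e^{-\alpha B/3072}\big).$$

Finally, the indicators of goodness are shifts of one function of an independent, identically distributed sequence, so they are stationary and ergodic. By the ergodic theorem, $L/m$ converges in probability to a constant that is at least $1/16$. The right side of (9) therefore tends to one as $K\to\infty$. $\square$
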